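\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mhat}{\widehat M}
\newcommand{\ba}{\mathbf a}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\Aut}{Aut}

\title{Generic points on varieties and rigid real closed fields
of every infinite cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an algebraically closed field of any characteristic, or a large field of characteristic $0$, and let $k$ be a subfield. Given finitely many tuples of functions on an irreducible $K$-variety with a smooth $K$-point, we find a $K$-point at which every tuple has the largest conceivable transcendence degree over $k$. Ghioca, Marker and Steinhorn proved this for two pairs of functions on a curve over an algebraically closed field of characteristic $0$, with $k=\Q$. We also prove an o-minimal version. We then show in ZFC that for every cardinal $\kappa\ge2$ there are $2^{\kappa+\aleph_0}$ non-Archimedean real closed fields of transcendence degree $\kappa$ with no embeddings among them except identity maps. Every real closed field has a rigid real closed extension of the same cardinality, and the automorphism groups of real closed fields are exactly the left-orderable groups.
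\end{abstract}

\section{Introduction}

Let $k\subset K$ be fields and let $f$ be a tuple of regular functions on an irreducible variety $V$ over $K$. How large can the transcendence degree of $f(x)$ over $k$ be when $x$ is a $K$-point of $V$? It cannot exceed that of the tuple $f$ itself, and it cannot exceed that of $K$. If $K$ contains a point of $V$ that is generic over all the data, that point is optimal. The question is more interesting when there is no room for such a point, and when several tuples must be handled at once.

Ghioca, Marker and Steinhorn \cite{gms} treat the case where $K$ is algebraically closed of characteristic $0$ and transcendence degree at least $2$, and $V\subset K^4$ is a curve. They show that if neither the first nor the last two coordinates satisfy a polynomial relation over $\overline\Q$ identically on $V$, then both pairs are algebraically independent at some $K$-point. Their proof rests on the bounded height theorem of \cite{gmz}, and they expect the statement to hold for any number of pairs. Theorem~\ref{main} shows that the smaller of the two bounds above is attained simultaneously by any finite number of tuples, of any lengths, on a variety of any dimension, over any subfield $k$. The field $K$ may be algebraically closed of any characteristic, or large of characteristic $0$. In place of heights we use hyperplane sections and derivations. Derivations also give an o-minimal version, Theorem~\ref{omin}.

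The application in \cite{gms} is to rigid non-Archimedean real closed fields, which are built there in transcendence degrees $2\le\kappa\le\aleph_1$. We obtain them for every $\kappa\ge2$, in the largest possible number, and with no proper self-embeddings (Corollary~\ref{all}). This takes a further idea. In Theorem~\ref{coding} we use a rapidly converging series to code arbitrary relations on a real closed field into a real closed extension of the same cardinality. We also show that the fields with unique independent pairs introduced in \cite{gms} exist up to transcendence degree $2^{\aleph_0}$, which is best possible. Together these results settle the problems posed at the ends of \S3, \S4 and \S5 of \cite{gms}.

Three elementary lemmas are collected in \S\ref{prelim}. The main theorem is proved in \S\ref{MT} and its o-minimal version in \S\ref{real}. Rigid fields are constructed in \S\ref{rigid}, and unique independent pairs are the subject of \S\ref{pairs}. We write $\td(K/k)$ for transcendence degree and $|u|$ for the maximum norm of a tuple in an ordered field. All arguments take place in ZFC.

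\section{Preliminaries on derivations and o-minimality}\label{prelim}

We will detect independence by the rank of a Jacobian matrix. The first lemma says that the rank we want is possible.

\begin{Lemma}\label{linear}
Let $A$ be an $r\times e$ matrix and $B$ an $r\times n$ matrix over a field. If $(A\ B)$ has rank $r$ and $r\le e$, then $A+BW$ has rank $r$ for some $n\times e$ matrix $W$.
\end{Lemma}

\begin{proof}
The map $A$ is surjective modulo $\img B$, so $N=A^{-1}(\img B)$ has dimension $e-r+\dim\img B\ge\dim\img B$. Choose a linear surjection $\pi:N\to\img B$, and choose $W$ with $BW=\pi-A$ on $N$. Then $A+BW$ is surjective modulo $\img B$, and its image contains $\img B$.
\end{proof}

Suppose $K$ has characteristic $0$ and carries derivations $\partial_1,\dots,\partial_e$, with $\partial_i\alpha_j=\delta_{ij}$ for some $\alpha_1,\dots,\alpha_e\in K$. For $c\in K^n$, let $\partial c$ be the $n\times e$ matrix with columns $\partial_jc$, and put
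$$\nabla c=(c,\partial c)\in K^N,\qquad N=n(e+1).$$
The map $\nabla$ is $\Q$-linear. The next lemma is a first order form of the classical fact that independent derivations satisfy no polynomial identity \cite{kolchin}.

\begin{Lemma}\label{jets}
There are $c_1,\dots,c_N\in K^n$ such that $\nabla(uc_1),\dots,\nabla(uc_N)$ is a basis of $K^N$ for every nonzero $u\in K$.
\end{Lemma}

\begin{proof}
Take the standard basis vectors of $K^n$ and their multiples by the $\alpha_j$. These work for $u=1$. The vector $\nabla(uc)$ is the image of $\nabla c$ under the invertible linear map $(z,W)\mapsto(uz,\,uW+z\,\partial u)$.
\end{proof}

A field $K$ is \emph{large} if every irreducible $K$-variety with a smooth $K$-point has a Zariski dense set of $K$-points \cite{pop}. Examples are real closed fields, pseudo-algebraically closed fields, and fields with a nontrivial henselian valuation.

Throughout, $T$ is a complete o-minimal theory extending the theory RCF of real closed fields. We use the basic results of \cite{vdd} freely. The prime model of $T$ is $\PP$, and $M\gen{X}$ is the model obtained as the definable closure of $M\cup X$. In models of $T$, \emph{independence} and \emph{rank}, written $\rk$, refer to definable closure, and are over $\PP$ unless we say otherwise. For RCF they are algebraic independence and transcendence degree. A tuple is independent over $M$ exactly when it lies in no $M$-definable set with empty interior. Every $M$-definable function is $C^1$ near such a tuple. A \emph{box} is a product of nonempty open intervals.

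\begin{Lemma}\label{grid}
Let $M\models T$. A definable set $X\subset M^n$ that contains a product $I_1\times\dots\times I_n$ of infinite sets has nonempty interior.
\end{Lemma}

\begin{proof}
The set of points of $M^{n-1}$ over which $X$ has an infinite fiber is definable and contains $I_1\times\dots\times I_{n-1}$. By induction it has dimension $n-1$, so $X$ has dimension $n$.
\end{proof}

\section{Main theorem}\label{MT}

\begin{Theorem}\label{main}
Let $k\subset K$ be fields and let $V$ be an integral affine variety over $K$. Suppose that either
\begin{enumerate}
\item[i)] $K$ is algebraically closed, or
\item[ii)] $K$ is large of characteristic $0$ and $V$ has a smooth $K$-point.
\end{enumerate}
Let $f_1,\dots,f_m$ be finite tuples from $K[V]$. Then the points $x\in V(K)$ such that
$$\td\bigl(k(f_i(x))/k\bigr)=\min\bigl\{\td(k(f_i)/k),\ \td(K/k)\bigr\}
\qquad(i=1,\dots,m)$$
are Zariski dense in $V$. Here $k(f_i)$ is formed inside $K(V)$.
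\end{Theorem}

The inequality $\le$ holds at every $K$-point. Passing to subtuples, we may therefore assume that $f_i$ is an $r_i$-tuple algebraically independent over $k$, with $r_i\le\td(K/k)$. Call $x\in V(K)$ \emph{good} if each $f_i(x)$ is algebraically independent over $k$. The hypotheses pass to nonempty affine open subsets of $V$, so it is enough to find one good point.

In case i) we replace $k$ by its algebraic closure in $K$. In case ii) we shrink $V$ so that there are an \'etale map $z:V\to\A^n$ and a point $x_0\in V(K)$ with $z(x_0)=0$. In either case we choose a finitely generated extension $K_0\subset K$ of $k$ over which all these data are defined, such that $e=\td(K_0/k)\ge r_i$ for all $i$. Let $\alpha=(\alpha_1,\dots,\alpha_e)$ be a transcendence base of $K_0/k$. We give one lemma for each case.

\begin{Lemma}\label{acf}
In case {\rm i)} there is a good point.
\end{Lemma}

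\begin{proof}
The domain $K_0[V]$ is a finitely generated $k(\alpha)$-algebra. Hence it is the localization at $k[\alpha]\setminus\{0\}$ of the coordinate ring of an irreducible affine $k$-variety $X$ on which $\alpha$ and the $f_i$ are regular. Put $f_0=\alpha$ and $r_0=e$. Each $f_i:X\to\A^{r_i}$, for $0\le i\le m$, is dominant.

Suppose $d=\dim X>e$. Choose $p\in X(k)$ such that, for each $i$, the fiber of $f_i$ through $p$ has pure dimension $d-r_i$, which is positive. Choose a hyperplane through $p$ that contains no component of any of these fibers. Let $Y$ be a component through $p$ of its intersection with $X$. Then $\dim Y=d-1$, and $f_i|_Y$ has a nonempty fiber of dimension at most $d-1-r_i$. By the theorem on fiber dimension, $f_i|_Y$ is dominant.

Repeating this, we reach an irreducible closed $Y\subset X$ of dimension $e$ on which every $f_i$ is dominant. The restriction map $k[X]\to k(Y)$ is injective on $k[\alpha]$, so it extends to $K_0[V]\to k(Y)$. This makes $k(Y)$ an algebraic extension of $K_0$, which we embed in $K$ over $K_0$. The composite $K_0[V]\to K$ is a $K$-point of $V$, and it is injective on each $k[f_i]$.
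\end{proof}

The scaling argument that ends the next proof is a familiar way to use largeness; compare Fehm \cite{fehm}.

\begin{Lemma}\label{large}
In case {\rm ii)} there is a good point.
\end{Lemma}

\begin{proof}
Choose $k$-derivations $\partial_1,\dots,\partial_e$ of $K$ with $\partial_i\alpha_j=\delta_{ij}$. As $z$ is \'etale, $\Omega_{K_0[V]/k}$ is free on $d\alpha,dz$. Write $df_i=A_i\,d\alpha+B_i\,dz$, with matrices $A_i,B_i$ over $K_0[V]$. Since $f_i$ is algebraically independent over $k$, the matrix $(A_i\ B_i)$ has rank $r_i$ over $K_0(V)$. For $x\in V(K)$, each map $g\mapsto\partial_j(g(x))$ is a $k$-derivation $K_0[V]\to K$. Therefore
\begin{equation}\label{chain}
\partial(f_i(x))=A_i(x)+B_i(x)\,\partial(z(x)).
\end{equation}
If this matrix has rank $r_i$ for every $i$, then $x$ is good.

Let $W$ be an $n\times e$ matrix of variables. By Lemma~\ref{linear}, each $A_i+B_iW$ has a nonzero $r_i\times r_i$ minor. Let $\Delta\in K[V][W]$ be the product of one such minor for each $i$. The domain $K[V][W]$ is algebraic over $K[z,W]$, so $\Delta$ divides a nonzero $P\in K[z,W]$. By \eqref{chain}, it suffices to find $x$ with $P(\nabla(z(x)))\ne0$.

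Take $c_1,\dots,c_N$ from Lemma~\ref{jets}. Let $C$ be the finite set of sums $\sum\lambda_\nu c_\nu$ with integers $0\le\lambda_\nu\le\deg P$. For $u\ne0$, the polynomial $P(\sum\lambda_\nu\nabla(uc_\nu))$ in $\lambda$ is nonzero and has degree $\deg P$. So for every $u\ne0$ there is $c\in C$ with $P(\nabla(uc))\neq0$.

Now consider
$$Z=\{(u,(x_c)_{c\in C})\in\A^1\times V^C: z(x_c)=uc\text{ for all }c\in C\}.$$
It is \'etale over $\A^1$ and contains $(0,x_0,\dots,x_0)$. By largeness it has a $K$-point with $u\ne0$. One of the coordinates $x_c$ of this point is good.
\end{proof}

Lemmas~\ref{acf} and~\ref{large} prove Theorem~\ref{main}. Applying it to tuples of coordinate functions gives the following.

\begin{Corollary}\label{blocks}
Let $K$ be algebraically closed, $k\subset K$, and let $V\subset K^{r_1}\times\dots\times K^{r_m}$ be an irreducible variety. Suppose that for each $i$ we have $r_i\le\td(K/k)$, and the projection of $V$ to $K^{r_i}$ lies in no hypersurface defined over $k$. Then there is $(x_1,\dots,x_m)\in V$ such that each $x_i$ is algebraically independent over $k$.
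\end{Corollary}

Both hypotheses are clearly necessary. When $V$ is a curve, $k=\overline\Q$ and every $r_i=2$, the case $m=2$ is \cite[Theorem 3.2]{gms}, and the case of general $m$ is the extension anticipated there.

\section{Real algebraic and o-minimal analogues}\label{real}

Over an ordered field we want the point to lie in a prescribed box. Let $k\preceq K$ be models of $T$ and let $U\subset K^n$ be a box.

\begin{Definition}
A $K$-definable map $f:U\to K^r$ is \emph{free over $k$} if it sends no box contained in $U$ into a $k$-definable set of dimension less than $r$.
\end{Definition}

\begin{Theorem}\label{omin}
Suppose that $f_i:U\to K^{r_i}$ is free over $k$ and $r_i\le\rk(K/k)$ for $i=1,\dots,m$. Then there is $c\in U$ such that each $f_i(c)$ is independent over $k$.
\end{Theorem}

\begin{proof}
Choose $\alpha\in K^e$ independent over $k$, with $e\ge\max r_i$, such that $U$ and the $f_i$ are definable over $k\gen\alpha$. We may assume $K=k\gen\alpha$.

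For a $k$-definable function $h$, put $\partial_j(h(\alpha))=(\partial h/\partial v_j)(\alpha)$. This is well defined, because $k$-definable functions that agree at $\alpha$ agree near $\alpha$. If $F$ is $k$-definable and $C^1$ near a tuple $y$ from $K$, the chain rule gives $\partial(F(y))=DF(y)\,\partial y$. In particular the $\partial_j$ are derivations; they are $T$-derivations in the sense of \cite{fk}. If $y$ is dependent over $k$, then one of its coordinates is a $k$-definable function of an independent subtuple of the others, so the rows of $\partial y$ are linearly dependent. It therefore suffices to find $c\in U$ such that $\partial(f_i(c))$ has rank $r_i$ for all $i$.

Write $f_i(z)=F_i(\alpha,z)$ with $F_i$ definable over $k$. Take a $k$-definable cell decomposition of $K^{e+n}$ such that, on each open cell, each $F_i$ is $C^1$ with Jacobian of constant rank. As $\alpha$ is independent, the fibers over $\alpha$ of the other cells have empty interior. Shrinking $U$, we may assume that $\{\alpha\}\times U$ lies in a single open cell. There $DF_i$ has rank $r_i$. Otherwise the image of the cell would be a $k$-definable set of dimension less than $r_i$, contrary to freeness.

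Write $DF_i(\alpha,z)=(A_i(z)\ B_i(z))$, so that $\partial(f_i(c))=A_i(c)+B_i(c)\,\partial c$. Let
$$Z=\{(z,W)\in U\times K^{ne}: A_i(z)+B_i(z)W\text{ has rank}<r_i\text{ for some }i\}.$$
By Lemma~\ref{linear}, each fiber of $Z$ over $U$ is a proper algebraic set. Hence $Z$ has empty interior. Fix $c_0\in U$ and take $c_1,\dots,c_N$ from Lemma~\ref{jets}. Choose $u>0$ so small that $c_\lambda=c_0+u\sum\lambda_\nu c_\nu$ lies in $U$ for all $\lambda\in(\Q\cap[0,1])^N$. Then
$$\nabla c_\lambda=\nabla c_0+\sum\lambda_\nu\nabla(uc_\nu),$$
and the right side is an invertible affine function of $\lambda$. By Lemma~\ref{grid}, $\nabla c_\lambda\notin Z$ for some such $\lambda$.
\end{proof}

For RCF, this removes the hypothesis on dense subfields from \cite[Corollary 4.3]{gms}. For general $T$, it contains the o-minimal analogue of \cite[Corollary 4.2]{gms}. Both were asked for in that paper.

\section{Rigid real closed fields}\label{rigid}

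A structure whose only automorphism is the identity is called \emph{rigid}. All Archimedean real closed fields are rigid. Shelah \cite{shelah} obtained non-Archimedean examples of cardinality $\kappa^+$ from $\diamondsuit_{\kappa^+}$, and Mekler and Shelah \cite{meksh} obtained arbitrarily large ones in ZFC from a compactness theorem. Answering a question of Enayat, Marker and Steinhorn \cite{ms} found one of transcendence degree $2$, and showed that degree $1$ is impossible. Lange \cite{lange} reached all degrees $2\le\kappa\le\aleph_0$, with fields that have no nontrivial endomorphisms, and \cite{gms} reached $\aleph_1$.

From now on the language of $T$ is countable. \emph{Embedding} means elementary embedding, and a model is \emph{non-Archimedean} if it has an element greater than all of $\PP$. For RCF these are field embeddings and the usual notion. Our examples will come from the following theorem and its proof.

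\begin{Theorem}\label{coding}
Let $M\models T$ and let $R_1,\dots,R_j$ be arbitrary finitary relations on $M$. There is a non-Archimedean $K\succ M$ with $|K|=|M|$ such that every automorphism of $K$ maps $M$ onto itself, and restriction is an isomorphism
$$\Aut(K)\cong\Aut(M,R_1,\dots,R_j).$$
\end{Theorem}

We will adjoin an infinitesimal $t$, and then the values $\varphi(a,t)$ of a fixed series, for $a$ in a chosen set $A\subset M^r$. The series is built so that no other of its values at arguments from the resulting field lies in that field. This lets us recover $t$ and $A$. Rapid convergence as a source of such transcendence properties goes back to Liouville; see Wilkie \cite{wilkie} for functions. The dimension count in Lemma~\ref{defeat} is in the spirit of Le Gal \cite{legal}.

\medskip
Let $M\gen t$ be the extension of $M$ generated by an element $t$ with $0<t<M^{>0}$. For every formula $\phi$ and tuple $m$ from $M$,
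\begin{equation}\label{germ}
M\gen t\models\phi(m,t)\iff
M\models\exists\delta>0\ \forall\tau\in(0,\delta)\ \phi(m,\tau).
\end{equation}
Let $H$ be the countable ordered field of germs at $0^+$ of $\emptyset$-definable functions of $\tau$. We represent germs by everywhere defined $\emptyset$-definable functions. An element $s$ of an extension of $M$ is \emph{small} if $0<s<M^{>0}$. Evaluation at a small $s$ is an isomorphism $H\to\PP\gen s$.

The first two lemmas are standard, and we include proofs for completeness. For the first, compare the uniform growth bounds in \cite{vddm}.

\begin{Lemma}\label{uniform}
For every $\emptyset$-definable function $g(v,\tau)$ there is a positive $\eta\in H$ such that, for all $M\models T$ and all tuples $m$ from $M$, if $g(m,t)>0$ then $g(m,t)>\eta(t)$. In particular, $\PP\gen t$ is cofinal in $M\gen t$.
\end{Lemma}

\begin{proof}
Take a cell decomposition over $\emptyset$, compatible with $\tau=0$, such that $g$ is continuous and of constant sign on each cell. It suffices to treat parameters in one cell $D$ of the base such that $g$ is positive and continuous on $\{(v,\tau):v\in D,\ 0<\tau<\delta(v)\}$, where $\delta$ is $\emptyset$-definable, positive and continuous. Let $\chi:M^d\to D$ be an $\emptyset$-definable homeomorphism. The set
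$$D_\tau=\{\chi(w):|w|\le1/\tau,\ \delta(\chi(w))\ge2\tau\}$$
is closed and bounded, and each $m\in D$ belongs to $D_\tau$ for all $\tau>0$ close enough to $0$. Put $\eta(\tau)=\frac12\min\{g(v,\tau):v\in D_\tau\}$ and apply \eqref{germ}. Everything was chosen over $\emptyset$, so $\eta$ does not depend on $M$.
\end{proof}

\begin{Lemma}\label{completion}
There is $\Mhat\succeq M\gen t$ in which $M\gen t$ is dense and every Cauchy sequence converges. Each automorphism of $M$ extends to an automorphism of $\Mhat$ fixing $t$.
\end{Lemma}

\begin{proof}
Let $(c_n)$ be a Cauchy sequence with no limit in a model $N$, and let $c$ realize the cut it determines. Any $N$-definable function $f$ is continuous on some $[a,b]$ with $a<c<b$ and $a,b\in N$. So it is bounded and uniformly continuous there. It follows that $N$ is cofinal in $N\gen c$, that $c_n\to c$, and that $f(c_n)\to f(c)$. Thus $N$ is dense in $N\gen c$.

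Form $\Mhat$ by adjoining in this way, one at a time, limits for all Cauchy sequences of $M\gen t$. By Lemma~\ref{uniform} some sequence of positive elements tends to $0$. So each Cauchy sequence of $\Mhat$ differs by a null sequence from one in $M\gen t$, and converges.

An automorphism of $M$ extends to $M\gen t$, fixing $t$, and then by continuity to an automorphism of the ordered field $\Mhat$. It is elementary by induction along the construction, since a $1$-type over a model is determined by its cut, and a continuous map by its restriction to a dense set.
\end{proof}

Let $\OO$ be the convex hull of $M$ in $\Mhat$. For $c\in\Mhat$ with $c>\PP$, let $L(c)$ be the convex hull of $\PP\gen c$.

\begin{Lemma}\label{levels}
Let $\PP<c\le c'$ in $\Mhat$. Then $L(c)\subset L(c')$. If $c\in\OO$ then $L(c)\subset\OO$, and otherwise $L(c)=\Mhat$.
\end{Lemma}

\begin{proof}
If $h$ is $\emptyset$-definable, then $|h|$ is bounded or increasing on some interval $(p,\infty)$ with $p\in\PP$. This gives the first assertion, and hence the second. If $c>M$, choose $d\in M\gen t$ with $c/2<d<c$. By exchange, $t\mapsto1/d$ defines an automorphism of $M\gen t$ over $M$. By Lemma~\ref{uniform}, $L(d)=\Mhat$, so $L(c)=\Mhat$.
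\end{proof}

Fix $r\ge1$ and let $X=(X_1,\dots,X_r)$. For $\psi\in H[X]$ and small $s$, we write $\psi(b,s)$ for the value at $X=b$, $\tau=s$.

\begin{Proposition}\label{series}
There are $\varphi_0,\varphi_1,\ldots\in H[X]$ such that the following hold for every $M\models T$.
\begin{enumerate}
\item[i)] If $b\in\OO^r$ and $s\in\Mhat$ is small, then $\varphi(b,s)=\lim_n\varphi_n(b,s)$ exists in $\Mhat$.
\item[ii)] For $A\subset M^r$, put $K_A=M\gen{t,\varphi(a,t):a\in A}$. If $b\in(\OO\cap K_A)^r$, $s\in K_A$ is small, and $\varphi(b,s)\in K_A$, then $s=t$ and $b\in A$.
\end{enumerate}
\end{Proposition}

A failure of ii) is witnessed by a definable map together with parameters from $M$. There are only countably many maps, and the point is to deal with all parameters for one map in a single step.

Let $F=(B,S,Y)$ be an everywhere defined $\emptyset$-definable map in the variables $(v_1,\dots,v_l,\tau,u_1,\dots,u_p)$, where $B$ has $r$ coordinates and $S$ and $Y$ have one each. Given $\psi\in H[X]$, $m\in M^l$ and $\ba=(a_1,\dots,a_p)\in(M^r)^p$, compute in $M\gen t$
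$$u^*=(\psi(a_1,t),\dots,\psi(a_p,t)),\qquad (b,s,y)=F(m,t,u^*).$$

\begin{Definition}
The pair $(m,\ba)$ is \emph{admissible} for $F$ and $\psi$ if $F(m,t,\cdot)$ is $C^1$ near $u^*$, $s$ is small, and $(b,s)\ne(a_i,t)$ for all $i$. We say that $\psi$ \emph{defeats} $F$ if $y\ne\psi(b,s)$ for every admissible pair from every model of $T$.
\end{Definition}

\begin{Lemma}\label{defeat}
Given $F$, $\psi\in H[X]$ and a positive $\epsilon\in H$, there is $q\in\Q[X,\tau]$ such that $\psi+\epsilon q$ defeats $F$.
\end{Lemma}

\begin{proof}
Put $d=l+rp$. For $M\models T$, let $Q$ be the space of polynomials in $M[X,\tau]$ of degree at most $2p$ in $X$ and at most $2d+1$ in $\tau$. The notation above makes sense for $\psi+\epsilon q$ with $q\in Q$. Let $\Sigma\subset Q\times M^d$ consist of the $(q,m,\ba)$ such that $(m,\ba)$ is admissible for $F$ and $\psi+\epsilon q$, and $y=(\psi+\epsilon q)(b,s)$. By \eqref{germ}, $\Sigma$ is defined in $M$ by a formula without parameters that does not depend on $M$. (To say that $s$ is small, apply \eqref{germ} to $0<s<c$ and then quantify over $c>0$ in $M$.)

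Suppose the lemma fails, and fix any $M$. Since $T$ is complete, the projection of $\Sigma$ to $Q$ contains every $q$ with rational coefficients. By Lemma~\ref{grid}, $\dim\Sigma\ge\dim Q$. So we can fix $(m,\ba)$ over which the fiber of $\Sigma$ has dimension $j\ge\dim Q-d$. Let $\gamma$ be an $M$-definable $C^1$ immersion of a box $I\subset M^j$ into this fiber.

We drop $m,t$ from the notation for $B,S,Y$. For $u$ and the coefficients of $q$ ranging over $M\gen t$, put
\begin{align*}
G(u,q)&=Y(u)-\psi(B(u),S(u))-\epsilon(S(u))\,q(B(u),S(u)),\\
u(q)&=\bigl(\psi(a_i,t)+\epsilon(t)\,q(a_i,t)\bigr)_{i\le p},
\end{align*}
and $E(q)=G(u(q),q)$. The zero set $J$ of $E\circ\gamma$ in $I(M\gen t)$ is definable in $M\gen t$ and contains $I(M)$. By Lemma~\ref{grid}, applied in $M\gen t$, the boundary of $J$ does not contain $I(M)$. So $E\circ\gamma$ vanishes on a neighborhood in $M\gen t^j$ of some $v_0\in I(M)$.

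Let $q_0=\gamma(v_0)$ and $(b,s)=(B,S)(u(q_0))$. By admissibility, $G$ is $C^1$ near $(u(q_0),q_0)$. Hence $DE(q_0)$ vanishes on $W=D\gamma(v_0)(M^j)$, an $M$-subspace of $Q$ of codimension at most $d$. Setting $\lambda_i=\epsilon(t)\,(\partial G/\partial u_i)(u(q_0),q_0)$, we obtain
\begin{equation}\label{relation}
\epsilon(s)\,w(b,s)=\sum_{i=1}^p\lambda_i\,w(a_i,t)\qquad\text{for all }w\in W.
\end{equation}

Let $P\in M[X]$ be the product, over those $i$ with $a_i\ne b$, of the squared Euclidean distance from $X$ to $a_i$. Then $P(b)\ne0$. The polynomials $h\in M[\tau]$ of degree at most $2d$ form a space of dimension $2d+1$. So there is a nonzero such $h$ for which both $Ph$ and $\tau Ph$ lie in $W$. Let $\lambda$ be the sum of the $\lambda_i$ with $a_i=b$. From \eqref{relation},
$$\epsilon(s)h(s)=\lambda h(t)\qquad\text{and}\qquad
s\,\epsilon(s)h(s)=t\,\lambda h(t).$$
As $s$ is small, it is transcendental over $M$, and $\epsilon(s)h(s)\ne0$. Thus $s=t$ and $\lambda\ne0$, so $b=a_i$ for some $i$. This contradicts admissibility.
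\end{proof}

\begin{proof}[Proof of Proposition~\ref{series}]
List all pairs $(F,\theta)$, where $F$ is as above and $\theta\in H$ is positive with limit $0$, so that each pair occurs infinitely often. Let $h_0,h_1,\dots$ list the positive elements of $H$. We choose $\varphi_n\in H[X]$ and positive $\epsilon_n\in H$, starting with $\varphi_0=0$ and $\epsilon_0=1$.

At stage $n$, let $(F,\theta)$ be the $n$th pair. By Lemma~\ref{defeat}, choose $q_n\in\Q[X,\tau]$ such that
$$\varphi_{n+1}=\varphi_n+\tau\epsilon_nq_n$$
defeats $F$. If $(m,\ba)$ is admissible for $F$ and $\varphi_{n+1}$, then the function
$$G_n(u)=Y(m,t,u)-\varphi_{n+1}\bigl(B(m,t,u),S(m,t,u)\bigr)$$
is continuous and nonzero at $u^*=(\varphi_{n+1}(a_i,t))_{i\le p}$. So there is $\rho\in(0,1]$ in $M\gen t$ such that $|G_n(u)|>\rho$ whenever $|u-u^*|\le\rho$. The supremum of these $\rho$, taken to be $0$ if there are none, is an $\emptyset$-definable function of $(m,\ba,t)$. Lemma~\ref{uniform} gives a positive $\eta_n\in H$ such that, for every model and every admissible pair,
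\begin{equation}\label{gap}
|u-u^*|\le\eta_n(t)\ \Longrightarrow\ |G_n(u)|>\eta_n(t).
\end{equation}
By elementarity this also holds for $u\in\Mhat^p$. We may take $\eta_n<\tau$, so that $\eta_n$ is increasing near $0$. End the stage by setting
\begin{equation}\label{eps}
\epsilon_{n+1}=\tfrac12\min\{\epsilon_n,\ h_n,\ \eta_n,\ \eta_n\circ\theta\}.
\end{equation}

Let $b\in\OO^r$ and let $s$ be small. Then $q_n(b,s)\in\OO$, so $|s\,q_n(b,s)|<1$. Hence $|\varphi_{n'}(b,s)-\varphi_n(b,s)|\le2\epsilon_n(s)$ for $n'\ge n$. By Lemma~\ref{levels}, $\PP\gen s$ is cofinal in $\Mhat$, so $\epsilon_n(s)\to0$. This proves i), and gives
\begin{equation}\label{tail}
|\varphi(b,s)-\varphi_n(b,s)|\le2\epsilon_n(s).
\end{equation}

Now let $b,s$ be as in ii) and put $y=\varphi(b,s)$. Choose $a_1,\dots,a_p\in A$, with $p\ge0$ minimal, such that $b,s,y$ lie in $M\gen{t,x}$, where $x=(\varphi(a_i,t))_{i\le p}$. Write $(b,s,y)=F(m,t,x)$ with $m$ from $M$. By minimality, $x$ is independent over $M\gen t$. So it lies in an open $M\gen t$-definable set on which $F(m,t,\cdot)$ is $C^1$. Since $\PP\gen s$ is cofinal, there is $\theta\in H$ with $0<\theta(s)<t$. This $\theta$ is positive with limit $0$.

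Suppose $(b,s)\ne(a_i,t)$ for all $i$. The tuples $(\varphi_n(a_i,t))_{i\le p}$ converge to $x$, and the small elements form an open set. So $(m,\ba)$ is admissible for $F$ and $\varphi_{n+1}$ for all large $n$. Take such an $n$ at which $(F,\theta)$ is treated. By \eqref{tail} and \eqref{eps}, $|x-u^*|\le\eta_n(t)$. Then \eqref{gap}, \eqref{tail} and \eqref{eps} give
$$\eta_n(t)<|G_n(x)|=|\varphi(b,s)-\varphi_{n+1}(b,s)|
\le\eta_n(\theta(s))\le\eta_n(t),$$
a contradiction.
\end{proof}

\begin{Lemma}\label{cofinal}
Let $A,A'\subset M^r$ be nonempty, and let $\sigma:K_A\to K_{A'}$ be an embedding with cofinal image. Then $\sigma(t)=t$, and for all $a\in A$ we have $\sigma(a)\in A'$ and $\sigma(\varphi(a,t))=\varphi(\sigma(a),t)$.
\end{Lemma}

\begin{proof}
Let $s=\sigma(t)$. Then $1/s>\PP$ and $\PP\gen s$ is cofinal in $\Mhat$, so $s$ is small by Lemma~\ref{levels}. For $c\in M$ we have $\PP\gen{\sigma(c)}<1/s$, so $\sigma(c)\in\OO$ by the same lemma. A cofinal embedding is continuous. Hence, for $a\in A$,
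$$\varphi(\sigma(a),s)=\lim_n\sigma(\varphi_n(a,t))=\sigma(\varphi(a,t))\in K_{A'}.$$
Now apply Proposition~\ref{series}~ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coding}]
Let $R_0$ be the unary relation $M$. Take $r$ greater than all the arities, and put
\begin{equation}\label{code}
A=\{(i,a,0,\dots,0):0\le i\le j,\ a\in R_i\}\subset M^r.
\end{equation}
Then $K=K_A$ is non-Archimedean and $|K|=|M|$. Let $\sigma\in\Aut(K)$. By Lemma~\ref{cofinal}, applied to $\sigma$ and $\sigma^{-1}$, we have $\sigma(R_i)=R_i$ for $0\le i\le j$, and $\sigma$ is determined by its restriction to $M$. Conversely, an automorphism $\sigma$ of $(M,R_1,\dots,R_j)$ extends to $\Mhat$ by Lemma~\ref{completion}. The extension fixes $t$ and sends $\varphi(a,t)$ to $\varphi(\sigma(a),t)$, so it maps $K$ onto itself.
\end{proof}

\begin{Corollary}\label{extension}
Every $M\models T$ has a rigid non-Archimedean elementary extension of the same cardinality. If $M$ has finite rank $n$, there is one of rank $n+2$.
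\end{Corollary}

\begin{proof}
For the first statement, apply Theorem~\ref{coding} to a well-ordering of $M$. For the second, let $a$ be a nonempty finite tuple generating $M$, and let $A=\{a\}$. By Lemma~\ref{cofinal}, every automorphism of $K_A$ fixes the generators $a$, $t$ and $\varphi(a,t)$. The rank is $n+2$, since otherwise $K_A=M\gen t$, which has the automorphism $t\mapsto2t$ over $M$.
\end{proof}

Marker and Steinhorn \cite[\S3]{ms} ask whether rigidity restricts the residue field or the value group of the natural valuation of a non-Archimedean real closed field. It does not restrict the residue field. If $M\subset\R$ is real closed, then $M\gen t$ is dense in the rigid field just constructed, which therefore has residue field $M$ and value group $\Q$.

The next corollary parallels theorems of Schmerl \cite{schmerl} on models of Peano arithmetic and of G\"obel and Shelah \cite{gs} on ordered abelian groups.

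\begin{Corollary}\label{groups}
Let $M\models T$ and let $G$ be a group. There is $K\succ M$ with $\Aut(K)\cong G$ if and only if $G$ is left-orderable. In that case we can take $|K|=|M|+|G|$.
\end{Corollary}

\begin{proof}
Necessity is classical: well-order $K$, and compare two automorphisms by their values at the first point where they differ.

Conversely, fix a left-invariant order on $G$. Enlarging $M$ if necessary, choose distinct $m_g\in M$ for $g\in G$. By compactness there is a model $N=M\gen{c_g:g\in G}$ with $c_g>M\gen{c_h:h<g}$ for all $g$. These conditions determine the type of $(c_g)_{g\in G}$ over $M$. So $G$ acts faithfully on $N$ over $M$ by left translation of the indices. Let $R_1\subset N^2$ be a well-ordering of $M$, and let $R_2=\{(c_h,m_g,c_{hg}):g,h\in G\}$. The action preserves both relations. An automorphism of $(N,R_1,R_2)$ fixes $M$ pointwise and sends $c_1$ to some $c_h$. It then sends each $c_g$ to $c_{hg}$. Thus $\Aut(N,R_1,R_2)\cong G$, and Theorem~\ref{coding} applies.
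\end{proof}

To rule out embeddings as well, we use a theorem of Vop\v enka, Pultr and Hedrl\'\i n \cite{vph}. It states that every set $D$ carries a binary relation $R$ such that the identity is the only map $f:D\to D$ with $(f(x),f(y))\in R$ for all $(x,y)\in R$.

\begin{Theorem}\label{infinite}
For every infinite cardinal $\kappa$ there are $2^\kappa$ non-Archimedean models of $T$ of rank and cardinality $\kappa$ such that the only embeddings among them are the identity maps.
\end{Theorem}

\begin{proof}
Choose $c_\alpha$ for $\alpha<\kappa$ with $c_\alpha>M_\alpha$, where $M_\alpha=\PP\gen{c_\beta:\beta<\alpha}$. Put $M=M_\kappa$ and $c_\kappa=1/t$, so that $M_{\kappa+1}=M\gen t$.

We claim that for every $c>\PP$ in $\Mhat$ there is $\alpha\le\kappa$ with $L(c)=L(c_\alpha)$. By density, there is a least $\gamma\le\kappa+1$ such that $|c-c'|$ is bounded by an integer for some $c'\in M_\gamma$. It is a successor $\alpha+1$. If $c'$ were bounded by an element of $M_\alpha$, it would be the value at $c_\alpha$ of a bounded $M_\alpha$-definable function. It would then be within $1$ of the limit of that function at infinity, which lies in $M_\alpha$. This contradicts minimality, so $c'>M_\alpha$. By Lemma~\ref{levels} for $M_\alpha$, both $\PP\gen{c'}$ and $\PP\gen{c_\alpha}$ are cofinal in $M_{\alpha+1}$. Since $c'/2<c<2c'$, we get $L(c)=L(c')=L(c_\alpha)$.

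Let $R$ be a relation on $M$ as in \cite{vph}. For $Z\subset M$, let $K^Z=K_A$, where $A$ codes the relations $R$, $Z$ and $M\setminus Z$ as in \eqref{code}. This model has rank and cardinality $\kappa$. Let $\sigma:K^Z\to K^{Z'}$ be an embedding. Whether $L(c)\subsetneq L(c')$ depends only on $\tp(c,c')$. So $L(\sigma(c_\alpha))=L(c_{\pi(\alpha)})$ for a strictly increasing $\pi:\kappa+1\to\kappa+1$. Necessarily $\pi(\kappa)=\kappa$, so $\sigma$ has cofinal image.

By Lemma~\ref{cofinal}, $\sigma$ maps $M$ into $M$ and $R$ into $R$, so it is the identity on $M$. It also maps $Z$ into $Z'$ and $M\setminus Z$ into $M\setminus Z'$, so $Z=Z'$. By the same lemma, $\sigma$ fixes the remaining generators of $K^Z$.
\end{proof}

\section{Unique independent pairs}\label{pairs}

The fields of \cite{gms} are rigid for a stronger reason, which makes sense for any $T$.

\begin{Definition}[\cite{gms}]
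A model has \emph{unique independent pairs} if no two distinct independent ordered pairs from it have the same type over $\emptyset$.
\end{Definition}

The property passes to elementary submodels. For RCF, \cite[Theorem 5.3]{gms} adjoins one element to a countable field while preserving it. Because Theorem~\ref{omin} allows several variables, we can adjoin continuum many elements at once, by a tree argument in the style of Mycielski \cite{myc}.

\begin{Theorem}\label{uip}
Let $K\models T$ be countable, of rank at least $2$, with unique independent pairs. In some elementary extension there are elements $x_\xi$, for $\xi\in2^\omega$, independent over $K$, such that $K\gen{x_\xi:\xi\in2^\omega}$ has unique independent pairs.
\end{Theorem}

The basic step adapts \cite[Lemma 5.4]{gms}.

\begin{Lemma}\label{separate}
Let $K$ be as in Theorem~\ref{uip}, and let $f,g:K^n\to K^2$ be $K$-definable. Every box in $K^n$ contains a box $U$ for which one of the following holds:
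\begin{enumerate}
\item[i)] $f=g$ on $U$;
\item[ii)] $f(U)$ or $g(U)$ lies in an $\emptyset$-definable set of dimension at most $1$;
\item[iii)] some $\emptyset$-definable set contains $f(U)$ and is disjoint from $g(U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose no box inside the given one satisfies i) or ii). After shrinking, $f$ and $g$ are continuous, nowhere equal, and free over $\PP$. By Theorem~\ref{omin} there is a point $c$ of the box at which both $f(c)$ and $g(c)$ are independent. Their types differ, so some $\emptyset$-definable $X$ contains $f(c)$ and not $g(c)$. Neither point is on the boundary of $X$, which has dimension at most $1$. By continuity, iii) holds on a box around $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uip}]
List the countably many quadruples $(n,f,g,E)$, where $f,g:K^n\to K^2$ are $K$-definable and $E\subset K^n$ is $K$-definable with empty interior. We choose nonempty open intervals $I_\nu$ of $K$ for $\nu\in2^{<\omega}$, decreasing along each branch. We require that for each of the first $s$ quadruples, and all distinct $\nu_1,\dots,\nu_n\in2^s$, the box $I_{\nu_1}\times\dots\times I_{\nu_n}$ misses $E$ and satisfies one of i)--iii). At level $s$ we start from the intervals of the previous level and meet these finitely many demands in turn by shrinking. This is possible by Lemma~\ref{separate}, and a demand once met survives further shrinking.

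By compactness, choose $x_\xi$ in an elementary extension lying in $I_{\xi|s}$ for all $s$. Let $x=(x_{\xi_1},\dots,x_{\xi_n})$ with the $\xi_i$ distinct. For large $s$ the $\xi_i|s$ are distinct. So $x$ avoids every $E$, and is independent over $K$. Any two pairs from $K\gen{x_\xi:\xi\in2^\omega}$ have the form $f(x)$ and $g(x)$ for some such $x$. By construction they are equal, or one of them is dependent, or their types differ.
\end{proof}

\begin{Corollary}\label{continuum}
Let $\kappa\ge2$. There is a non-Archimedean model of $T$ of rank $\kappa$ with unique independent pairs if and only if $\kappa\le2^{\aleph_0}$.
\end{Corollary}

\begin{proof}
Distinct pairs from a basis must have distinct types, and there are at most $2^{\aleph_0}$ types. For the converse, let $K$ be a rigid non-Archimedean model of rank $2$, given by \cite{ms} or by Corollary~\ref{extension} with $M=\PP$. Every independent pair generates $K$, so two independent pairs of the same type are conjugate under an automorphism. Hence $K$ has unique independent pairs. Apply Theorem~\ref{uip}, and adjoin to $K$ the appropriate number of the $x_\xi$.
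\end{proof}

\begin{Corollary}\label{all}
For every cardinal $\kappa\ge2$ there are $2^{\kappa+\aleph_0}$ non-Archimedean models of $T$ of rank $\kappa$ such that the only embeddings among them are the identity maps. In particular, this holds for real closed fields of transcendence degree $\kappa$.
\end{Corollary}

\begin{proof}
For infinite $\kappa$ this is Theorem~\ref{infinite}. For finite $\kappa$, take $K$ and the $x_\xi$ from the last proof, and fix $c\in K$ with $c>\PP$. Consider the models $\PP\gen{c,x_\xi:\xi\in Z}$, where $Z\subset2^\omega$ has $\kappa-1$ elements. They lie in a single model with unique independent pairs. So an embedding of the model for $Z$ into the model for $Z'$ fixes $(c,x_\xi)$ for every $\xi\in Z$. Thus $Z=Z'$ and the embedding is the identity.
\end{proof}

Corollary~\ref{all} is sharp in both respects. There are at most $2^{\kappa+\aleph_0}$ models of rank $\kappa$ up to isomorphism, and a non-Archimedean model of rank $1$ is isomorphic to $\PP\gen t$, which is not rigid.

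Two questions are left open. Does Theorem~\ref{main} hold for all large fields of positive characteristic? And, to repeat the other half of the question from \cite{ms}, which divisible ordered abelian groups are value groups of rigid real closed fields?

\end{document}
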